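\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\overline{\mathrm{Ric}}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bg}{\overline{g}}
\newcommand{\Sn}{\mathbb{S}^n(\sqrt{2(n-1)})}

\begin{document}

\title[Parallel hypersurfaces and a pinching theorem]{Parallel hypersurfaces and the pinching theorem for $f$-minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cheng--Mejia--Zhou pinching theorem for closed $f$-minimal hypersurfaces in $\Sn\times\mathbb{R}$ with $f=\frac{t^2}{4}$. In place of Simons' equation, we differentiate the traced Gauss equation along the parallel hypersurfaces. The ambient curvature tensor drops out because the energy of a Jacobi field is conserved. We also obtain a wider gap for $|A|^2$.
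\end{abstract}

\maketitle

\section{Introduction}

Gap theorems for the second fundamental form $A$ go back to Simons \cite{S}, who deduced one for minimal submanifolds of spheres from his formula for $\Delta|A|^2$. Colding--Minicozzi \cite{CM} gave a version of the formula for self-shrinkers, and gap theorems in that setting are due to Le--Sesum \cite{LS} and Cao--Li \cite{CL}. Cheng--Mejia--Zhou \cite{CMZ} carried the method over to $f$-minimal hypersurfaces, and Cheng--Zhou \cite{CZ} extended their results to the complete, properly immersed case.

The purpose of this paper is to give a simpler proof of the pinching theorem of \cite{CMZ}. Let $t$ be the coordinate on the second factor of $\Sn\times\mathbb{R}$, and for a hypersurface with unit normal $\nu$ put $\alpha=\langle\nu,\partial_t\rangle$.

\begin{theorem}[\cite{CMZ}, Theorem 1]\label{pinching}
Let $n\geq3$ and $f=\frac{t^2}{4}$. Suppose that $\Sigma^n$ is a closed $f$-minimal hypersurface immersed in $\Sn\times\mathbb{R}$ on which
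\begin{equation}\label{pinch}
\Bigl||A|^2-\frac14\Bigr|\leq\frac14\sqrt{1-\frac{8}{n-1}\alpha^2(1-\alpha^2)}.
\end{equation}
Then $\Sigma=\Sn\times\{0\}$.
\end{theorem}

The proof in \cite{CMZ}, which \cite{CZ} follows, starts from Simons' formula in a general Riemannian manifold. It computes the Hessian of the mean curvature $H$ and reorganizes the result with the Ricci and Bianchi identities. It then evaluates on the cylinder two curvature terms quadratic in $A$, and disposes of them with equations for $\Delta_f\alpha^2$ and $\Delta_ff$. A further equation, for $\Delta_fH^2$, settles the case of equality.

We need none of these steps. We move $\Sigma$ through its parallel hypersurfaces and differentiate its intrinsic Bakry--\'Emery tensor in two ways. By $f$-minimality the derivative is a weighted divergence. By the Gauss equation it equals $(\frac12-|A|^2)A$, since the curvature tensor enters only through the energy of a Jacobi field, which is constant. One integration by parts gives
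\begin{equation}\label{intro-id}
\int_\Sigma\Bigl(|\nabla A|^2+|A|^2\bigl(\tfrac12-|A|^2\bigr)-|D|^2\Bigr)e^{-f}=0,
\end{equation}
where $D(X,Y)=(\nabla_XA)Y-(\nabla_YA)X$. Condition \eqref{pinch} says exactly that $|A|^2(\frac12-|A|^2)\geq|D|^2$. So $\nabla A=0$, hence $D=0$, and this forces $\Sigma$ to be horizontal.

On the cylinder, \eqref{intro-id} is the last identity of \cite[Lemma 3]{CMZ}. Our contribution is its derivation, which works in every locally symmetric gradient Ricci soliton (Theorem \ref{identity}), and the recognition of its last term as $|D|^2$. The latter also has the following consequence.

\begin{cor}\label{gap}
For $n\geq3$ and $f=\frac{t^2}{4}$, the inequality
\[
\Bigl||A|^2-\frac14\Bigr|\leq\frac14\sqrt{1-\frac{3}{2(n-1)}}
\]
fails somewhere on every closed $f$-minimal hypersurface immersed in $\Sn\times\mathbb{R}$.
\end{cor}

Corollary 1 of \cite{CMZ} has $\frac{2}{n-1}$ in place of $\frac{3}{2(n-1)}$. For $n=3$ the excluded range of $|A|^2$ grows from the single value $\frac14$ to the interval $[\frac18,\frac38]$.

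The ingredients of the proof are known. The variation of the Ricci tensor is Palatini's identity (see \cite[Theorem 1.174]{B}), whose short proof we include. The simplification of such formulas when the weighted measure is held fixed comes from Perelman \cite[Section 1.1]{P}; Lott \cite{L} used it on manifolds with $f$-minimal boundary. The Codazzi equation was used to restrict the hypersurfaces of $\mathbb{S}^n\times\mathbb{R}$ with $\nabla A=0$ by Van der Veken--Vrancken \cite{VV}. An integral identity containing the analogue of $|D|^2$, obtained by commuting covariant derivatives, appears in recent work of Alencar--Batista--Rosenberg \cite{ABR} on constant mean curvature hypersurfaces.

Section \ref{notation} fixes the notation, Section \ref{sec-identity} proves the integral identity, and Section \ref{sec-pinching} deduces Theorem \ref{pinching} and Corollary \ref{gap}. Section \ref{sec-general}, on which nothing else depends, recovers the general Simons' type equation of \cite{CMZ}.

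\section{Definitions and notation}\label{notation}

Let $(M^{n+1},\bg)$ be a Riemannian manifold with a smooth function $f$, and let $(\Sigma^n,g)$ be a connected immersed hypersurface with unit normal $\nu$. Quantities of $M$ carry a bar and those of $\Sigma$ do not. Our sign convention is $\bR(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$. The Bakry--\'Emery tensors of $M$ and $\Sigma$ are
\[
\bRic_f=\bRic+\bn^2f,\qquad \Ric_f=\Ric+\nabla^2f.
\]
We put $AX=\bn_X\nu$, $A(X,Y)=\langle AX,Y\rangle$, $H=\operatorname{tr}A$ and $H_f=H-\langle\bn f,\nu\rangle$. The hypersurface is \emph{$f$-minimal} if $H_f=0$. In an orthonormal frame $e_1,\dots,e_n$ of $\Sigma$ we write $a_{ij}=A(e_i,e_j)$ and $f_k=e_kf$. A comma denotes covariant differentiation on $\Sigma$.

Adding $\nabla^2f=\bn^2f-\langle\bn f,\nu\rangle A$ to the traced Gauss equation gives, on any hypersurface,
\begin{equation}\label{gauss}
\Ric_f(X,X)=\bRic_f(X,X)+H_f\,A(X,X)-E(X),
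\end{equation}
where
\[
E(X)=|AX|^2+\langle\bR(X,\nu)\nu,X\rangle.
\]
The Codazzi equation reads
\begin{equation}\label{codazzi}
D(X,Y):=(\nabla_XA)Y-(\nabla_YA)X=\bR(X,Y)\nu.
\end{equation}
We set $|D|^2=\sum_{j,k}|D(e_j,e_k)|^2=\sum_{i,j,k}(a_{ij,k}-a_{ik,j})^2$.

\section{An integral identity for $f$-minimal hypersurfaces}\label{sec-identity}

For a small open set $U\subset\Sigma$, the map $(x,s)\mapsto\exp_x(s\nu(x))$ identifies $U\times(-\varepsilon,\varepsilon)$ with an open subset of $M$. The parallel hypersurfaces $U\times\{s\}$ have unit normal $\nu=\partial_s$, and $\bn_\nu\nu=0$. We regard their $g$, $A$, $f$, $H_f$ and $\Ric_f$ as objects on $U$ depending on $s$, and denote $\partial/\partial s$ by a prime.

A vector field $X$ on $U$, extended independently of $s$, commutes with $\nu$. Hence it satisfies the Jacobi equation in the form
\begin{equation}\label{jacobi}
\bn_\nu X=AX,\qquad \bn_\nu(AX)=\bn_\nu\bn_X\nu=-\bR(X,\nu)\nu.
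\end{equation}
It follows that $\bn_\nu A=-A^2-\bR(\cdot,\nu)\nu$, whose trace is $H'=-|A|^2-\bRic(\nu,\nu)$. Since $H_f=H-f'$ and $f''=\bn^2f(\nu,\nu)$, we have the familiar formulas
\begin{equation}\label{variation}
g'=2A,\qquad H_f'=-|A|^2-\bRic_f(\nu,\nu).
\end{equation}

We first compute $\Ric_f'$ intrinsically.

\begin{prop}\label{intrinsic}
Put $b_{ijk}=a_{ik,j}+a_{jk,i}-a_{ij,k}$. If $\Sigma$ is $f$-minimal, then at $s=0$
\[
(\Ric_f')_{ij}=\sum_k(b_{ijk,k}-b_{ijk}f_k).
\]
\end{prop}

\begin{proof}
Work at $s=0$, at the center of normal coordinates on $\Sigma$, where the Christoffel symbols $\Gamma_{ij}^k$ vanish. Their derivative $\Gamma'$ is a tensor, and $g'=2A$ shows that its components are $b_{ijk}$. Up to terms quadratic in $\Gamma$,
\[
(\Ric_f)_{ij}=\sum_k\bigl(\partial_k\Gamma^k_{ij}-\Gamma^k_{ij}\partial_kf-\partial_j\Gamma^k_{ik}\bigr)+\partial_i\partial_jf.
\]
Differentiating in $s$ and using $\sum_kb_{ikk}=e_iH$, we get
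\[
(\Ric_f')_{ij}=\sum_k(b_{ijk,k}-b_{ijk}f_k)-\bigl(\nabla^2(H-f')\bigr)_{ij}.
\]
The last term vanishes because $H-f'=H_f=0$ on $\Sigma$.
\end{proof}

Next we compute the same derivative from the Gauss equation.

\begin{prop}\label{extrinsic}
Suppose that $\bn\,\bR=0$ and $\bRic_f=C\bg$ for a constant $C$. If $\Sigma$ is $f$-minimal, then at $s=0$
\[
\Ric_f'=(C-|A|^2)A.
\]
\end{prop}

\begin{proof}
The term $E(X)$ in \eqref{gauss} is the energy of the Jacobi field $X$. It is conserved: the symmetric operator $\bR(\cdot,\nu)\nu$ is parallel along the normal geodesics, so \eqref{jacobi} gives
\[
E(X)'=-2\langle\bR(X,\nu)\nu,AX\rangle+2\langle\bR(X,\nu)\nu,AX\rangle=0.
\]
Now differentiate \eqref{gauss} at $s=0$, where $H_f=0$. By \eqref{variation},
\[
\Ric_f'=Cg'+H_f'A=2CA-(|A|^2+C)A.\qedhere
\]
\end{proof}

\begin{theorem}\label{identity}
Suppose that $\bn\,\bR=0$ and $\bRic_f=C\bg$ for a constant $C$. Then every closed $f$-minimal hypersurface $\Sigma$ immersed in $M$ satisfies
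\[
\int_\Sigma\Bigl(|\nabla A|^2+|A|^2(C-|A|^2)-|D|^2\Bigr)e^{-f}=0.
\]
\end{theorem}

\begin{proof}
The vector field $W=\sum_{i,j,k}a_{ij}b_{ijk}e_k$ does not depend on the frame or on the sign of $\nu$, so it is globally defined. By Propositions \ref{intrinsic} and \ref{extrinsic},
\[
e^f\operatorname{div}(e^{-f}W)=\sum_{i,j,k}a_{ij,k}b_{ijk}+|A|^2(C-|A|^2).
\]
Since $a_{ij,k}$ is symmetric in $i$ and $j$,
\[
\sum_{i,j,k}a_{ij,k}b_{ijk}=2\sum_{i,j,k}a_{ij,k}a_{ik,j}-|\nabla A|^2=|\nabla A|^2-|D|^2.
\]
The divergence theorem completes the proof.
\end{proof}

\section{Pinching theorem}\label{sec-pinching}

In this section $M=\Sn\times\mathbb{R}$ and $f=\frac{t^2}{4}$. This is a symmetric space with $\bRic=\frac12(\bg-dt^2)$ and $\bn^2f=\frac12dt^2$. So Theorem \ref{identity} applies with $C=\frac12$ and gives \eqref{intro-id}. Note that $|\nabla t|^2=1-\alpha^2$ on $\Sigma$.

\begin{lemma}\label{defect}
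On any hypersurface of $M$ we have $|D|^2=\dfrac{\alpha^2(1-\alpha^2)}{2(n-1)}$.
\end{lemma}

\begin{proof}
With $Z^*=Z-\langle Z,\partial_t\rangle\partial_t$, the curvature tensor of $M$ is
\[
\bR(X,Y)Z=\frac{\langle Y^*,Z^*\rangle X^*-\langle X^*,Z^*\rangle Y^*}{2(n-1)}.
\]
Put $t_j=\langle e_j,\partial_t\rangle$. Then $\langle e_j^*,\nu^*\rangle=-\alpha t_j$, so \eqref{codazzi} becomes
\[
D(e_j,e_k)=\frac{\alpha\,(t_je_k-t_ke_j)}{2(n-1)}.
\]
Finally, $\sum_{j,k}|t_je_k-t_ke_j|^2=2(n-1)|\nabla t|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinching}]
Squaring \eqref{pinch} and using Lemma \ref{defect}, we obtain
\[
|A|^2\bigl(\tfrac12-|A|^2\bigr)\geq|D|^2.
\]
So \eqref{intro-id} forces $\nabla A=0$. Then $D=0$ by its definition, and by Lemma \ref{defect} the continuous function $|\nabla t|^2=1-\alpha^2$ takes only the values $0$ and $1$. It vanishes at a maximum of $t$, hence everywhere.

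Thus $\Sigma$ is immersed in a slice $\{t=t_0\}$. Slices are totally geodesic, so $0=H=\pm t_0/2$. Being closed, $\Sigma$ covers $\Sn\times\{0\}$, and the covering is a diffeomorphism because the sphere is simply connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
The triangle inequality gives $|D|\leq2|\nabla A|$. Also $\alpha^2(1-\alpha^2)\leq\frac14$, with strict inequality near a maximum of $t$. By \eqref{intro-id} and Lemma \ref{defect},
\[
\int_\Sigma|A|^2\bigl(\tfrac12-|A|^2\bigr)e^{-f}\leq\frac34\int_\Sigma|D|^2e^{-f}<\frac{3}{32(n-1)}\int_\Sigma e^{-f}.
\]
The inequality in the corollary is equivalent to $|A|^2(\frac12-|A|^2)\geq\frac{3}{32(n-1)}$, so it cannot hold everywhere.
\end{proof}

\section{Relation to the Simons' type equation}\label{sec-general}

The proof of Theorem \ref{pinching} is complete. We add a short derivation of \cite[Theorem 3]{CMZ}, which shows where the curvature terms that we avoided come from.

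Let $\Sigma$ be $f$-minimal in an arbitrary $(M,\bg,f)$, and let $\Delta_f=\Delta-\nabla_{\nabla f}$. Write $P=\bRic_f$ and $\bR_{ijkl}=\langle\bR(e_i,e_j)e_l,e_k\rangle$. A semicolon denotes $\bn$, the index $\nu$ stands for $e_{n+1}=\nu$, and repeated indices $i,j,k,l$ are summed from $1$ to $n$.

In the proof of Proposition \ref{extrinsic} we now keep the derivatives of $P$ and $\bR$. Together with Proposition \ref{intrinsic}, this gives
\begin{equation}\label{div-b}
b_{ijk,k}-b_{ijk}f_k=P_{ij;\nu}+a_{ik}P_{kj}+a_{jk}P_{ki}-(|A|^2+P_{\nu\nu})a_{ij}-\bR_{i\nu j\nu;\nu}.
\end{equation}
Put $d_{ijk}=a_{ij,k}-a_{ik,j}=\bR_{\nu ijk}$. Differentiation along $\Sigma$ yields
\[
d_{ijk,k}=\bR_{\nu ijk;k}-H\bR_{\nu ij\nu}-a_{jk}\bR_{i\nu k\nu}-a_{kl}\bR_{iljk}.
\]
The contracted Bianchi identity and the Ricci identity for $\bn f$ give
\[
\sum_{m=1}^{n+1}(\bR_{\nu ijm;m}-\bR_{\nu ijm}f_m)=P_{j\nu;i}-P_{ij;\nu}.
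\]
Since $H=f_\nu$, it follows that
\begin{equation}\label{div-d}
d_{ijk,k}-d_{ijk}f_k=P_{j\nu;i}-P_{ij;\nu}+\bR_{i\nu j\nu;\nu}-a_{jk}\bR_{i\nu k\nu}-a_{kl}\bR_{iljk}.
\end{equation}
Now $a_{ij,k}=b_{ijk}+d_{ijk}+d_{jik}$. Hence $a_{ij}\Delta_fa_{ij}$ is the contraction of $a_{ij}$ with \eqref{div-b} plus twice \eqref{div-d}, and we arrive at the equation of Cheng--Mejia--Zhou:
\begin{align*}
\tfrac12\Delta_f|A|^2={}&|\nabla A|^2+2a_{ij}a_{ik}P_{jk}-P_{\nu\nu}|A|^2-|A|^4\\
&+a_{ij}\bigl(2P_{i\nu;j}-P_{ij;\nu}+\bR_{i\nu j\nu;\nu}\bigr)\\
&-2a_{ij}a_{ik}\bR_{j\nu k\nu}-2a_{ij}a_{kl}\bR_{iljk}.
\end{align*}
The two terms in the last line come entirely from \eqref{div-d}. They arise only when the Codazzi equation is differentiated, which the proof of Theorem \ref{pinching} above never does.

\end{document}
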